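\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,textwidth=15cm,textheight=25cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Universal equivalence vs commensurability\\ for hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which hyperbolic groups are virtually limit groups. Answering a question of Wise, we show that a hyperbolic HNN extension of a free group over a cyclic subgroup need not be one. We also construct a hyperbolic group which acts freely on a $\Z^3$-tree and is not virtually a limit group, so that a conjecture of Sela fails even up to finite index.
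\end{abstract}

\section{Introduction}

First-order logic gives several meanings to the statement that a finitely generated group resembles a free group. One may ask that it be elementarily free, i.e.\ satisfy the same sentences as a non-abelian free group. One may also look only at universal sentences. A finitely generated group has the universal theory of some free group exactly when it is fully residually free \cite{Rem}, and such groups are now called limit groups \cite{Sela1,CG}.

Neither property is a commensurability invariant. The surface group $\langle x,y,z\mid x^2y^2z^2\rangle$ is not a limit group, yet it has an elementarily free subgroup of index 2. Guirardel, Levitt and Sklinos \cite{GLS} studied how the elementary theory of a torsion-free hyperbolic group varies among its finite index subgroups. Here we consider universal sentences, and we ask which hyperbolic groups are virtually limit groups.

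Two features of limit groups suggest an answer. First, they are assembled from free and free abelian groups by successive cyclic splittings. The simplest groups obtained in this way are the graphs of free groups with cyclic edge groups. Using nonpositively curved square complexes, Wise \cite{Wise} proved that certain of these are virtually limit groups, and he asked whether all the hyperbolic ones are.

Second, limit groups act freely on $\Z^n$-trees \cite{KM}. Sela \cite{SelaPb} conjectured that they are precisely the finitely generated groups acting freely on $\R^n$-trees. The surface group above is a counterexample (see \cite{Gui}), but it stops being one in a double cover. We know of no earlier counterexample which persists in all finite index subgroups.

We show that neither feature suffices.

\begin{thm}\label{main1}
Let $w_0=a^3ba^2b^{-3}a^{-1}b^{-2}aba^{-1}b^{-1}ab^{-1}$. The group
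$$G=\langle a,b,t\mid tat^{-1}=w_0^2\rangle$$
is hyperbolic, and no finite index subgroup of $G$ acts freely on a $\Lambda$-tree, for any ordered abelian group $\Lambda$. In particular, $G$ is not virtually a limit group, nor virtually residually free.
\end{thm}

This gives a negative answer to Wise's question. The example is typical: $w_0^2$ may be replaced by any cyclically reduced word containing all reduced words of length 3.

The obstruction is linear, and it has a partial converse. To a graph of free groups $\Gamma$ we attach a closed convex cone $\calc(\Gamma)$, with one coordinate $y_e$ for each oriented edge $e$ (Definition \ref{cone}). We call the equations $y_e=y_{\bar e}$ the \emph{gluing equations}.

\begin{thm}\label{main2}
Let a hyperbolic group $G$ be the fundamental group of a graph of free groups $\Gamma$ with infinite cyclic edge groups.
\begin{enumerate}
\item If the gluing equations have a solution in the relative interior of $\calc(\Gamma)$, then $G$ is virtually a limit group.
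\item Suppose that $G$ is one-ended, and that $\Gamma$ is its JSJ decomposition and has no QH vertex. If $0$ is the only solution in $\calc(\Gamma)$, then no finite index subgroup of $G$ acts freely on a $\Lambda$-tree.
\end{enumerate}
\end{thm}

We do not decide the case when non-zero solutions exist but all lie on the boundary of the cone. Our last result concerns Sela's conjecture.

\begin{thm}\label{main3}
There is a hyperbolic group which acts freely on a $\Z^3$-tree and is not virtually a limit group.
\end{thm}

The exponent 3 is optimal among hyperbolic groups (Remark \ref{z2}).

\medskip

Here, as in \cite{GLS}, a first-order property of finite index subgroups is read from the splittings which they inherit. Two devices of that paper are relevant. One, which resembles our count in Section \ref{triple}, is to pull back midpoints of edges from a tree, and to bound the result by an Euler characteristic \cite[Lemma 3.3]{GLS}. The other is to pass to a cover of large girth in which edge groups survive in homology \cite[Lemma 7.6]{GLS}.

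In Section \ref{cuts} we pull back an edge to the boundary of a free group, and we count the lines which it separates. The main point (Lemma \ref{key}) is an inequality between such counts which makes no reference to a finite index subgroup, and therefore applies to all of them. Line patterns were studied in \cite{CMac}, and Cashen and Manning \cite{CMan} showed that words containing all reduced words of length 3 give rigid patterns; our lemma may be viewed as a quantitative form of this fact. Theorem \ref{main1} and the second half of Theorem \ref{main2} follow in Section \ref{glue}.

In Section \ref{fis} we use the second device to turn an equality of average lengths into an equality for each edge of a finite cover. Wise's argument then completes the proof of Theorem \ref{main2}. Theorem \ref{main3} is proved in Section \ref{triple}. There lengths are no obstruction, and we count instead the passages of an element through an extended centralizer.

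\section{Preliminaries}

\paragraph{Graphs of groups.}
Let $\Gamma$ be a finite graph of groups with at least one edge, with infinite cyclic edge groups and fundamental group $G$. An oriented edge $e$ has an origin $o(e)$ and an opposite $\bar e$. We write $w_e\in G_{o(e)}$ and $w_{\bar e}\in G_{o(\bar e)}$ for the two images of a generator of the edge group. We call $\Gamma$ a \emph{graph of free groups} if its vertex groups are free of finite rank.

We use the combination theorem \cite{BF92,KMhyp} in the following form. An amalgam of torsion-free hyperbolic groups over a maximal cyclic subgroup of one factor is hyperbolic. So is an HNN extension $\langle A,t\mid tut^{-1}=w\rangle$ of a torsion-free hyperbolic group, if one of $u,w$ is not a proper power and no non-trivial power of $u$ is conjugate to a power of $w$.

\paragraph{Lines and elevations.}
Let $w$ be an element of infinite order in a group $A$. A \emph{$w$-line} is a coset $g\langle w\rangle$. When $w$ is hyperbolic in a tree, the axis and the endpoints of this line are those of $gwg^{-1}$.

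Let $H<A$ have finite index. An \emph{elevation} of $w$ is an $H$-orbit of $w$-lines. The \emph{degree} of the elevation containing $g\langle w\rangle$ is the least $d>0$ with $gw^dg^{-1}\in H$. This element, well defined up to conjugacy in $H$, represents the elevation. Given a conjugacy invariant function $\ell$ on $H$, usually a translation length, we define
$$\|w\|=\sum \ell(gw^dg^{-1}),$$
the sum being over all elevations of $w$.

Now let $H$ have finite index in $G=\pi_1(\Gamma)$. It inherits a splitting, in which the group $H_x$ of a vertex $x$ above $v$ is identified with a finite index subgroup of $G_v$. The edges above $e$ with origin $x$ correspond bijectively to the elevations of $w_e$ to $H_x$. Opposite edges give conjugate elements of $H$. Hence, for any conjugacy invariant function $\ell$ on $H$,
\begin{equation}\label{eqglue}
\sum_{x\text{ above }o(e)}\|w_e\|_x=\sum_{x\text{ above }o(\bar e)}\|w_{\bar e}\|_x ,
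\end{equation}
where $\|\cdot\|_x$ is computed in $H_x$.

\paragraph{JSJ decompositions.}
A one-ended torsion-free hyperbolic group has a canonical cyclic JSJ decomposition \cite{Bow}. Its vertices are cyclic, quadratically hanging (QH), or rigid; pairs of pants count as QH. A rigid vertex group does not split over a trivial or cyclic group relative to its incident edge groups. A finite index subgroup has the same JSJ tree, with the same types of vertices.

\paragraph{Actions on trees.}
See \cite{Chi} for $\Lambda$-trees. An action is \emph{free} if every non-trivial element is hyperbolic. An action of a free group on an $\R$-tree is \emph{very small} if arc stabilizers are trivial or maximal cyclic, and tripod stabilizers are trivial. It is \emph{non-trivial} if there is no global fixed point. We need the following theorem \cite{CL,BF94,Hor}: the length function of a non-trivial very small action of a finitely generated free group is a pointwise limit of length functions of free actions on simplicial metric trees.

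\paragraph{Limit groups.}
Limit groups act freely on $\Z^n$-trees \cite{KM}, and a residually free hyperbolic group is a limit group \cite{Bau}. In the other direction we use a criterion of Sela, in the form given in \cite{CG}.

\begin{prop}\label{strict}
Let $H$ be a commutative transitive group. Suppose that $H$ splits as a finite graph of finitely generated groups, each edge group being non-trivial and maximal abelian in the adjacent vertex groups. If some homomorphism from $H$ to a free group is injective on every vertex group, then $H$ is a limit group.
\end{prop}

\paragraph{Lyndon's group.}
Every limit group embeds into Lyndon's group $L=F^{\Z[t]}$ \cite{KM}. This group is the union of a chain $L_0<L_1<\cdots$, with $L_0$ free of rank 2 (see \cite{MRS}). One obtains $L_{j+1}$ by choosing a representative $C$ of each conjugacy class of cyclic centralizers in $L_j$, and amalgamating $C\times\Z^{\infty}$ to $L_j$ along $C$. Each $L_j$ is torsion-free, and its maximal abelian subgroups are malnormal.

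Let $S_{j+1}$ be the Bass-Serre tree of this splitting of $L_{j+1}$, and let $S_0$ be a Cayley tree of $L_0$. We call a vertex of $S_{j+1}$ \emph{principal} if its stabilizer is conjugate to $L_j$, and \emph{abelian} otherwise. The following facts are direct consequences of the construction.
\begin{enumerate}
\item[(L1)] There is a retraction $\rho_j:L\to L_j$. So elements or subgroups of $L_j$ which are conjugate in $L$ are conjugate in $L_j$.
\item[(L2)] A non-trivial element of $L_j$ has non-cyclic centralizer in $L_{j+1}$.
\item[(L3)] Edge stabilizers of $S_j$ are trivial or cyclic, and closed under taking roots. In particular a non-abelian subgroup fixes at most one vertex, which is principal.
\item[(L4)] Two distinct principal vertices fixed by the same non-trivial element are at distance 2.
\end{enumerate}

\section{Cuts in free groups}\label{cuts}

Let $F$ be a free group of finite rank with a fixed basis, and let $T$ be its Cayley tree.

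\begin{dfn}[Cut]
A \emph{cut} is a partition $P$ of $\partial F$ into two non-empty clopen sets. For $w\neq1$, we denote by $N_w(P)$ the number of $w$-lines whose endpoints are separated by $P$.
\end{dfn}

Say that a finite non-empty subtree $K\subset T$ is \emph{adapted} to $P$ if, for each edge having exactly one endpoint in $K$, all the ends of $T$ beyond that edge lie on the same side of $P$. Such an edge is an \emph{exit} of $K$, and the corresponding side is its \emph{colour}. Large balls are adapted. Every separated line meets an adapted subtree, so $N_w(P)$ is finite.

\begin{dfn}[Rich word]
Assume that $F$ has rank $r\ge2$, and let $M\geq1$. An element $w$ is \emph{$M$-rich} if every segment of length $3$ in $T$ lies on the axes of at least $M$ $w$-lines. For $u\ne1$, we let $\mu(u)$ be the largest number of $u$-lines whose axes contain a given edge.
\end{dfn}

Thus $w$ is $M$-rich when each reduced word of length 3 and its inverse occur, together, at least $M$ times in the cyclic word $w$. A basis element $a$ has $\mu(a)=1$.

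\begin{example}\label{w0}
Write $A,B$ for $a^{-1},b^{-1}$, so that $w_0=aaabaaBBBABBabABaB$. Take its cyclic subwords of length 3, and invert those whose middle letter is negative. One gets
$$\begin{array}{l}
Baa,\ aaa,\ aab,\ aba,\ baa,\ aaB,\ bbA,\ bbb,\ abb,\\
bab,\ bba,\ Abb,\ Bab,\ abA,\ baB,\ Aba,\ BaB,\ AbA.
\end{array}$$
These are the 18 reduced words of length 3 with positive middle letter. So $w_0$ is $1$-rich, and $w_0^M$ is $M$-rich.
\end{example}

\begin{lem}\label{key}
Let $w$ be $M$-rich. For every cut $P$ and every $u\ne1$,
$$N_w(P)\ge M\qquad\text{and}\qquad M\,N_u(P)\le\mu(u)\,N_w(P).$$
\end{lem}

\begin{proof}
Let $K$ be a minimal adapted subtree. Call a vertex of $K$ \emph{mixed} if it has exits of both colours. Every leaf of $K$ is mixed, since otherwise it could be removed.

We colour the vertices of $T$. A vertex outside $K$ receives the colour of the exit leading to it. A vertex of $K$ which has exits receives the colour of one of them. The remaining vertices are coloured arbitrarily. Let $E$ be the finite set of edges whose endpoints have different colours. A line of $T$ with separated ends contains an edge of $E$. Hence $E\neq\emptyset$ and $N_u(P)\le\mu(u)|E|$, and it is enough to prove that $N_w(P)\ge M|E|$.

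Write $E=E_1\sqcup E_2\sqcup E_3$, where $E_1$ consists of exits, $E_2$ of edges of $K$ both of whose endpoints have exits, and $E_3$ of the other edges of $K$. Suppose that $k>0$ vertices of $K$ have no exit. They have valence $2r$ in $K$, so $K$ has at least $(2r-2)k$ leaves. Each leaf is mixed, and therefore has an exit in $E_1$. It follows that
$$|E_3|\le 2rk\le 2(2r-2)k\le 2|E_1|.$$
If $k=0$, then $E_3$ is empty. In both cases $|E|\le 3|E_1|+|E_2|$.

Given an exit in $E_1$, choose an exit of the other colour at the same vertex. Together they form a segment of length 2, which lies on at least $(2r-1)M\ge3M$ $w$-lines. Given an edge in $E_2$, choose at each endpoint an exit having the colour of that endpoint. This gives a segment of length 3, which lies on at least $M$ $w$-lines.

All these lines are separated by $P$. None is counted twice, because an axis leaves $K$ through exactly two exits, and these determine the segment. Thus $N_w(P)\ge 3M|E_1|+M|E_2|\ge M|E|$.
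\end{proof}

We now relate cuts to translation lengths. Let $H<F$ have finite index, and let $Y$ be a minimal simplicial tree on which $H$ acts freely. Since $\partial Y=\partial F$, each edge $e$ of $Y$ defines a cut $P_e$. Give the edges invariant lengths $|e|\ge0$. Counting in two ways the $H$-orbits of pairs formed by a $w$-line and an edge of $Y$ separating its endpoints, we obtain
\begin{equation}\label{count}
\|w\|=\sum_{e\in Y/H}|e|\,N_w(P_e).
\end{equation}

\begin{dfn}[Cone of cuts]\label{cone}
Given non-trivial $w_1,\dots,w_k\in F$, let $\calc(F;w_1,\dots,w_k)$ be the closed convex cone in $\R^k$ generated by the vectors $N(P)=(N_{w_1}(P),\dots,N_{w_k}(P))$, for $P$ a cut.

If $\Gamma$ is a graph of free groups, $\calc(\Gamma)$ is the product, over all vertices $v$, of the cones $\calc(G_v;(w_e)_{o(e)=v})$.
\end{dfn}

\begin{prop}\label{small}
Let a finite index subgroup $H<F$ have a non-trivial very small action on an $\R$-tree.
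\begin{enumerate}
\item The vector $(\|w_1\|,\dots,\|w_k\|)$ belongs to $\calc(F;w_1,\dots,w_k)$.
\item If $w$ is $M$-rich, then $\|w\|>0$.
\end{enumerate}
\end{prop}

\begin{proof}
The first assertion follows from (\ref{count}) for free simplicial actions, and by passing to the limit in general. For the second, let $h\in H$ be hyperbolic. It represents one of its own elevations, so $\|h\|>0$. By Lemma \ref{key} and the first assertion, $M\|h\|\le\mu(h)\|w\|$.
\end{proof}

\begin{cor}\label{simp}
Let a finite index subgroup $H<F$ act minimally and without inversions on a simplicial tree $Y$ which is not a point, with edges of length $1$. Assume that edge stabilizers are trivial or maximal cyclic in $H$, and that $k$ orbits of edges have trivial stabilizer. If $w$ is $M$-rich, then $\|w\|>0$ and $\|w\|\ge Mk$.
\end{cor}

\begin{proof}
The length function of $Y$ is the sum of those of the trees obtained by collapsing all orbits of edges but one. Each of these trees is non-trivial. It is also very small: its edge group is malnormal, so no non-trivial element fixes two edges. It therefore makes a positive contribution to $\|w\|$.

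If the edge group is trivial, we may blow up the vertices to obtain a free action, giving length $0$ to the new edges. By (\ref{count}) the contribution is then $N_w(P)$ for some cut $P$, and this is at least $M$.
\end{proof}

\section{Gluing equations and free actions}\label{glue}

\begin{dfn}
A vertex $v$ of a graph of free groups is \emph{stiff} if, in every non-trivial very small action of a finite index subgroup of $G_v$, some elevation of some $w_e$ with $o(e)=v$ is hyperbolic.
\end{dfn}

\begin{prop}\label{obst}
Let $\Gamma$ be a graph of free groups whose vertices are all stiff. If a finite index subgroup of $\pi_1(\Gamma)$ acts freely on a $\Lambda$-tree, then the gluing equations have a non-zero solution in $\calc(\Gamma)$.
\end{prop}

Let us first draw the consequences.

\begin{proof}[Proof of Theorem \ref{main1}]
We consider any group $G=\langle a,b,t\mid tat^{-1}=w\rangle$ with $w$ a $2$-rich element of $F(a,b)$; by Example \ref{w0} this covers $w=w_0^2$. The combination theorem shows that $G$ is hyperbolic. The unique vertex of the HNN splitting is stiff by Proposition \ref{small}. By Lemma \ref{key}, every point $(y_1,y_2)$ of $\calc(F;a,w)$ satisfies $0\le 2y_1\le y_2$. The gluing equation $y_1=y_2$ thus has no non-zero solution, and Proposition \ref{obst} applies.
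\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(2)]
We have to check stiffness. It is clear for cyclic vertices. Let $v$ be rigid, and suppose that a finite index subgroup $A<G_v$ has a non-trivial very small action in which all elevations are elliptic. Since $G$ is subgroup separable \cite{WiseSep}, we have $A=H\cap G_v$ for some finite index subgroup $H<G$. Thus $A$ is a rigid vertex group of the JSJ decomposition of $H$. On the other hand, by the relative form of Rips theory \cite[Theorems 9.5 and 9.6]{BF95}, $A$ splits over a trivial or cyclic group relative to the elevations. This is a contradiction.
\end{proof}

We now turn to the proposition. By Hahn's embedding theorem and extension of scalars, we may assume that $\Lambda$ is an ordered real vector space. For $\lambda>0$, let $\Lambda_\lambda$ be the convex subgroup generated by $\lambda$. Let $\theta_\lambda:\Lambda_\lambda\to\R$ be the non-decreasing linear map sending $\lambda$ to $1$. The next lemma is standard (compare \cite{Gui}).

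\begin{lem}\label{real}
Let a non-trivial finitely generated free group $A$ act freely on a $\Lambda$-tree $Y$, with length function $\ell$. There is $\lambda>0$ such that $\ell(A)\subset\Lambda_\lambda$ and $\theta_\lambda\circ\ell$ is the length function of a non-trivial very small action.
\end{lem}

\begin{proof}
Let $\lambda$ be the largest of the values $\ell(s)$ and $\ell(ss')$, for $s,s'$ in a basis. The axes of $s$ and $s'$ are at distance at most $\lambda/2$. By Helly's property some point $y$ is within $\lambda/2$ of all these axes, so each $s$ moves $y$ by at most $2\lambda$.

The points whose distance to $y$ lies in $\Lambda_\lambda$ form an invariant subtree. Call the elements of $\ker\theta_\lambda$ infinitesimal, and identify points at infinitesimal distance. We obtain an $\R$-tree $\bar Y$ with length function $\theta_\lambda\circ\ell$, and this function takes the value $1$.

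If $g\ne1$ fixes a point of $\bar Y$, then $\ell(g)$ is infinitesimal and the fixed set of $g$ is the image of its axis. So $g$ fixes no tripod, and its roots have the same fixed set. If $g$ and $h$ fix a common arc, their axes share a segment of non-infinitesimal length. Their commutator then fixes a point of $Y$, so it is trivial. Arc stabilizers are therefore abelian and closed under taking roots.
\end{proof}

\begin{proof}[Proof of Proposition \ref{obst}]
Let $H$ be the finite index subgroup, and $\ell$ its length function. Lemma \ref{real} provides an element $\lambda_x$ for each vertex group $H_x$. Let $\lambda$ be the largest one, and define
$$y_e=\sum_{x\text{ above }o(e)}\theta_\lambda\big(\|w_e\|_x\big).$$
On $H_x$, the function $\theta_\lambda\circ\ell$ equals $\theta_{\lambda_x}\circ\ell$ multiplied by the number $\theta_\lambda(\lambda_x)\ge0$. So $y\in\calc(\Gamma)$ by Proposition \ref{small}. The gluing equations hold by (\ref{eqglue}). Finally $y\neq0$, by stiffness applied to a vertex $x$ with $\lambda_x=\lambda$.
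\end{proof}

\section{Finite index subgroups}\label{fis}

This section proves Theorem \ref{main2}(1). A point of the cone only prescribes the \emph{sum} of the lengths of the elevations, whereas a gluing requires the lengths to agree edge by edge. The first of our two lemmas bridges this gap.

\begin{lem}\label{equal}
Let $y$ be a rational point in the relative interior of $\calc(F;w_1,\dots,w_k)$. There is a finite index subgroup $H<F$ acting freely on a simplicial tree with positive rational edge lengths, such that every elevation of $w_i$ of degree $d$ has translation length $dy_i$.
\end{lem}

The second lemma is essentially the argument of \cite{Wise}.

\begin{lem}\label{wise}
Let $G$ be hyperbolic and split as a graph of free groups. Suppose given numbers $y_e=y_{\bar e}$ and, for each vertex $v$, a finite index subgroup $H_v<G_v$ acting freely on a simplicial tree $Y_v$ with positive rational edge lengths. If every elevation of degree $d$ of every $w_e$ has translation length $dy_e$, then $G$ is virtually a limit group.
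\end{lem}

The theorem follows from these lemmas. The linear span of $\calc(\Gamma)$ is a rational subspace, and the gluing equations are rational. So if there is a solution in the relative interior, there is a rational one. We apply Lemma \ref{equal} at each vertex, and then Lemma \ref{wise}.

\begin{proof}[Proof of Lemma \ref{equal}]
The result is clear if $F$ is cyclic, so assume that it is not. Let $|w_i|$ be the translation length of $w_i$ in $T$. The vector $\sigma=(|w_i|)_i$ lies in the cone by (\ref{count}). For small rational $\eps>0$, the vector $y-\eps\sigma$ is still in the relative interior, so it is a finite positive combination of vectors $N(P)$. We may thus write
$$y=\eps\sigma+\sum_{j=1}^J r_jN(P_j)$$
with $r_j$ positive and rational. Let $K\subset T$ be a ball adapted to all the $P_j$. Each basis element labels the same number $\kappa$ of edges of $K$, so
\begin{equation}\label{ball}
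\sum_{e\subset K}N_{w_i}(P_e)=\kappa|w_i|.
\end{equation}

\emph{Step 1: a cover.} There are a normal finite index subgroup $H_0<F$ and a homomorphism $\varphi:H_0\to\Z$ such that:
\begin{itemize}
\item $hK\cap K=\emptyset$ for all $h\ne1$ in $H_0$;
\item $\varphi(\gamma)\neq0$ whenever $\gamma$ represents an elevation of some $w_i$ to $H_0$.
\end{itemize}
Indeed, by M.~Hall's theorem each $w_i$ belongs to a basis of a finite index subgroup of $F$. Take $H_0$ normal, contained in all these subgroups, and small enough for the first condition to hold. One elevation of $w_i$ is then non-zero in $H_1(H_0;\Z)$, hence all of them are by normality. It remains to choose $\varphi$ outside finitely many hyperplanes.

\emph{Step 2: sites.} Let $g_1,\dots,g_q$ be coset representatives of $H_0$. The set $\Phi$ of those $h\in H_0$ such that $hg_\beta K$ meets $g_\alpha K$, for some $\alpha,\beta$, is finite. Let $n>0$ be a common multiple of the numbers $\varphi(\gamma)$. Choose a multiple $B$ of $n$ with $B>n+\max|\varphi(\Phi)|$ and $B>n\kappa$, and set $Q=qJB$.

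To each pair $(\alpha,j)$ we assign a block $I_{\alpha,j}$ of $n$ consecutive residues modulo $Q$, different blocks starting at different multiples of $B$. Call $f=hg_\alpha$, with $h\in H_0$, a \emph{$j$-site} if $\varphi(h)\in I_{\alpha,j}$ modulo $Q$. The balls $fK$ attached to distinct sites are disjoint. To see this, suppose that $hg_\alpha K$ meets $h'g_\beta K$. Then $h^{-1}h'\in\Phi$, so the two blocks are the same. In particular $\alpha=\beta$, and Step 1 gives $h=h'$.

\emph{Step 3: the tree.} Give every edge of $T$ the length $\eps'=\eps Q/(Q-Jn\kappa)$. For each $j$-site $f$, remove the ball $fK$ and put in its place a single edge of length $r_jQ/n$. Attach each exit of $fK$ to one endpoint or the other, according to its colour for the cut $fP_j$. The result is a tree $Y$ on which $H=\varphi^{-1}(Q\Z)$ acts freely and cocompactly. The old edges define the same cuts as before, and the new edge at $f$ defines $fP_j$.

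\emph{Step 4: lengths.} Fix $w=w_i$ and a line $g\langle w\rangle$, and let $\gamma=gw^dg^{-1}$ represent its elevation to $H_0$. For any cut $P$, consider the set of $f\in F$ such that $fP$ separates the endpoints of this line. It consists of $N_w(P)$ orbits under $g\langle w\rangle g^{-1}$, hence of $dN_w(P)$ orbits under $\langle\gamma\rangle$.

Each $\langle\gamma\rangle$-orbit splits into $Q$ orbits under $\langle\gamma^Q\rangle$. For each $j$, exactly $n$ of them consist of $j$-sites. Indeed, as $s$ runs from $0$ to $Q-1$, the residue $\varphi(h)+s\varphi(\gamma)$ takes each value in a coset of $\varphi(\gamma)\Z/Q\Z$ exactly $|\varphi(\gamma)|$ times, and a block contains $n/|\varphi(\gamma)|$ of these values.

Apply this to the cuts $P_j$, and to the cuts $P_e$ for $e\subset K$. In one period of $\gamma^Q$, the axis acquires $ndN_w(P_j)$ new edges at $j$-sites, and by (\ref{ball}) it loses $Jnd\kappa|w|$ old edges. The translation length of $\gamma^Q=gw^{Qd}g^{-1}$ in $Y$ is therefore
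$$\eps'(Q-Jn\kappa)\,d\,|w|+\sum_j \frac{r_jQ}{n}\,nd\,N_w(P_j)=Qd\,y_i .$$
Since $\gamma^Q$ is a power of the element representing the elevation of our line to $H$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{wise}]
Let $Z_e$ be the maximal cyclic subgroup of $G$ containing $w_e$. Since $G$ is subgroup separable \cite{WiseSep}, it has a normal finite index subgroup $H$ with $H\cap G_v\subset H_v$ and $H\cap Z_e\subset\langle w_e\rangle$ for all $v$ and $e$. The edge groups of the induced splitting of $H$ are maximal cyclic in $H$.

After rescaling and subdividing, we may assume that all edges of the trees $Y_v$ have length 1. Each vertex group of $H$ acts freely on some $Y_v$, so it is the fundamental group of a finite graph. By hypothesis, each edge group is represented in the two adjacent graphs by immersed loops of the same length. Joining these loops by annuli, we get a compact square complex $X$ with fundamental group $H$. Its links are simple bipartite graphs, so $X$ is nonpositively curved.

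By \cite{Agol}, $X$ has a finite special cover $X'$ \cite{HW}. We may take its hyperplanes to be two-sided, and two distinct oriented edges with the same origin are then never dual to the same oriented hyperplane. Consider a rose with one petal for each hyperplane dual to an edge of a vertex graph. Send each such edge to the corresponding petal, and collapse the edges which cross the annuli. This defines a map from $X'$ to the rose which is an immersion on every vertex graph. So $\pi_1(X')$ maps to a free group, injectively on its vertex groups. It is torsion-free and hyperbolic, hence commutative transitive, and Proposition \ref{strict} shows that it is a limit group.
\end{proof}

Here is a family in which both behaviours occur, on the two sides of a threshold.

\begin{cor}
Let $w\in F(a,b)$ be $1$-rich and not a proper power. Let $\tau$ be the infimum of $N_w(P)/N_a(P)$ over all cuts with $N_a(P)>0$. For $p\geq1$, the hyperbolic group $\langle a,b,t\mid ta^pt^{-1}=w\rangle$ is virtually a limit group if $p>\tau$, and is not if $p<\tau$.
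\end{cor}

\begin{proof}
We have $N_{a^p}=pN_a$, and the cut defined by a $b$-edge has $N_a=0$. So $\calc(F;a^p,w)$ is the set of $(y_1,y_2)$ with $y_1\ge0$ and $py_2\ge\tau y_1$. Now apply Theorem \ref{main2}(1) and Proposition \ref{obst}.
\end{proof}

\begin{rem}\label{z2}
A one-ended hyperbolic group acting freely on a $\Z^2$-tree splits as a graph of free groups, whose vertex groups act freely on $\Z$-trees with matching translation lengths along the edges \cite{Bass}. Lemma \ref{wise} applies to it. A free product of groups which are virtually limit groups is virtually a limit group, by Kurosh's theorem. Hence every hyperbolic group acting freely on a $\Z^2$-tree is virtually a limit group.
\end{rem}

\section{Triple amalgams}\label{triple}

We now construct the group of Theorem \ref{main3}. Let $F=F(a,b)$ and $c=aw_0^5$. This word is cyclically reduced and $4$-rich. It is not a proper power, because its exponent sums are $26$ and $-25$.

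Let $V$ be the amalgam of three copies $F_1,F_2,F_3$ of $F$ along $\langle c\rangle$, and write $g_j$ for the copy of $g\in F$ in $F_j$. With $p=a^{-1}b$ and $q=a^{-1}b^3$, we define
$$u=q_1q_3,\qquad u'=p_1p_2p_3p_2,\qquad G=\langle V,t\mid tut^{-1}=u'\rangle .$$

The group $V$ splits as a tripod of groups with central vertex group $\langle c\rangle$. Let $R$ be the Bass-Serre tree. Its vertices are \emph{free} or \emph{cyclic}. A cyclic vertex $z$ has exactly three neighbours $z^1,z^2,z^3$, where $z^j$ has \emph{type} $j$, meaning that its stabilizer is conjugate to $F_j$. The stabilizer of $z$ fixes all three. Since $\langle c\rangle$ is malnormal in $F$, non-trivial elements fixing distinct cyclic vertices never commute.

\begin{prop}\label{z3}
The group $G$ is hyperbolic and acts freely on a $\Z^3$-tree.
\end{prop}

\begin{proof}
Along the axes of $u$ and $u'$ in $R$, the types form periodic sequences with minimal periods $(1,3)$ and $(1,2,3,2)$. So $u$ and $u'$ are not proper powers, and have no conjugate non-trivial powers. By the combination theorem $V$ and $G$ are hyperbolic.

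Define $f_n:V\to F$ by $f_n(g_j)=c^{jn}gc^{-jn}$. If $g\in F\setminus\langle c\rangle$, the cancellation in $c^{k}gc^{l}$ is bounded independently of $k$ and $l$. Using normal forms in $V$, it follows that for each $h\in V$ the word length of $f_n(h)$ equals $\alpha n+\beta$ for large $n$, and that $f_n(h)\ne1$ for large $n$ if $h\neq1$. The map $h\mapsto(\alpha,\beta)$ is thus a free Lyndon length function with values in $\Z^2$, ordered lexicographically. It defines a free action of $V$ on a $\Z^2$-tree \cite{Chi}, whose translation lengths are given by the cyclic lengths of $f_n(h)$.

Now $f_n(u)$ and $f_n(u')$ are conjugate to
$$q\,c^{2n}q\,c^{-2n}\qquad\text{and}\qquad p\,c^np\,c^np\,c^{-n}p\,c^{-n}.$$
As $c$ begins with $a$ and ends with $b^{-1}$, both words are cyclically reduced, of length $4n|c|+8$. So $u$ and $u'$ have the same translation length. A theorem of Bass \cite{Bass} (see also \cite{MO}) says that an HNN extension of a group acting freely on a $\Lambda$-tree, along non-conjugate maximal abelian subgroups with matching translation lengths, acts freely on a $(\Z\times\Lambda)$-tree. This applies here.
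\end{proof}

From now on we suppose that a finite index subgroup $H<G$ is a limit group, and we look for a contradiction. Embed $H$ into Lyndon's group $L$. The HNN splitting of $G$ induces a splitting of $H$ with finitely many vertex groups. We use the letter $W$ for any of them. It is a subgroup of $L$, and it is also identified with a finite index subgroup of $V$, so it acts on $R$. In the sums below, $x$ and $z$ range over representatives of the $W$-orbits of free and cyclic vertices of $R$ respectively, for all the groups $W$ at once.

Let $m$ be the least integer such that, for every $W$, the stabilizers $W_x$ of all free vertices are conjugate into $L_m$.

\begin{lem}\label{level}
Each $W$ is conjugate into $L_{m+1}$.
\end{lem}

\begin{proof}
Conjugate $W$ into $L_k$, with $k$ minimal, and suppose that $k\ge m+2$. By (L1) and (L3), each $W_x$ fixes a unique vertex of $S_k$, which is principal.

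Suppose that this vertex is not the same for two neighbours of a cyclic vertex $z$. A generator of $W_z$ then fixes an edge of $S_k$, so it is conjugate to an element $h\in L_{k-1}$ whose centralizer in $L_{k-1}$ is cyclic. But $h$ is conjugate into $L_m$, and $L_{m+1}\subset L_{k-1}$. This contradicts (L1) and (L2).

Since $R$ is connected, all the groups $W_x$ fix the same vertex. By uniqueness $W$ fixes it too, contrary to the choice of $k$.
\end{proof}

We replace each $W$ by a conjugate contained in $L_{m+1}$. Each $W_x$ then fixes a unique principal vertex $\pi(x)$ of $S_{m+1}$, and $\pi$ is $W$-equivariant. The next lemma is the only place where the stable letter of $G$ is used.

\begin{lem}\label{weld}
For every $W$ and every cyclic vertex $z$, the vertex $\pi(z^2)$ equals $\pi(z^1)$ or $\pi(z^3)$.
\end{lem}

\begin{proof}
Set $\delta_{jk}(z)=0$ if $\pi(z^j)=\pi(z^k)$, and $\delta_{jk}(z)=1$ otherwise. In the second case the two vertices are fixed by $W_z$. By (L4) they are at distance 2, and their midpoint is an abelian vertex fixed by $W_z$. Distinct cyclic vertices give distinct midpoints, since their stabilizers do not commute.

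Thus, if $x_0,x_1,\dots$ are the successive free vertices on a geodesic of $R$, the segments $[\pi(x_i),\pi(x_{i+1})]$ concatenate without backtracking. For an element of $W$ which is hyperbolic in $R$, the translation length in $S_{m+1}$ is therefore twice the number of cyclic vertices, in one period of its axis, across which $\pi$ changes.

Let $d_z$ be the index of $W_z$ in $V_z$. The $u$-lines whose axis contains $z$ form two free $V_z$-orbits, hence $2d_z$ orbits under $W_z$, and all of them pass through $z^1$ and $z^3$. Likewise, $2d_z$ orbits of $u'$-lines pass through $z^1$ and $z^2$, and $2d_z$ pass through $z^2$ and $z^3$.

Apply (\ref{eqglue}) to the function which sends $h$ to the translation length of $\rho_{m+1}(h)$ in $S_{m+1}$. It is invariant under conjugation in $L$, so we obtain
$$4\sum_z d_z\,\delta_{13}(z)=4\sum_z d_z\big(\delta_{12}(z)+\delta_{23}(z)\big).$$
As $\delta_{13}(z)\le\delta_{12}(z)+\delta_{23}(z)$ for every $z$, equality holds term by term. Hence $\delta_{12}(z)+\delta_{23}(z)\le1$.
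\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Choose, equivariantly, a neighbour $z^*\in\{z^1,z^3\}$ of each cyclic vertex $z$, with $\pi(z^*)=\pi(z^2)$.

We now go down one level. The group $L_{m+1}$ acts on the forest $L_{m+1}\times_{L_m}S_m$, which has one copy of $S_m$ over each principal vertex of $S_{m+1}$. The group $W_x$ acts on the copy over $\pi(x)$. Let $Y_x$ be its minimal subtree there, with no edge if $W_x$ fixes a point. By minimality of $m$ and (L3), some $Y_x$ has an edge (this is clear if $m=0$).

The translation length of $h\in W_x$ in this copy equals that of $\rho_m(h)$ in $S_m$. So a generator of $W_z$ has the same translation length $\lambda_z$ over $\pi(z^1)$, $\pi(z^2)$ and $\pi(z^3)$. Set $\Delta=\sum_z\lambda_z$, and let $k$ be the total number of orbits of pairs $(x,e)$, where $e$ is an edge of $Y_x$ with trivial stabilizer in $W_x$.

The elevations of $c$ to $W_x$ correspond to the $W_x$-orbits of edges of $R$ at $x$. Thus $\sum_x\|c\|_x=3\Delta$. Since $c$ is $4$-rich, Corollary \ref{simp}, which applies by (L3), yields
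\begin{equation}\label{lower}
\Delta>0\qquad\text{and}\qquad 3\Delta\ge4k .
\end{equation}

To bound $\Delta$ from above, we pull back the edges of the forest. For each $W$ we define a graph $\Theta$, whose vertices are the pairs $(x,e)$ with $e$ an edge of $Y_x$. If $\lambda_z>0$, the axis of $W_z$ over $\pi(z^2)$ lies in both $Y_{z^2}$ and $Y_{z^*}$. For each edge $e$ of this axis, we join $(z^2,e)$ to $(z^*,e)$ by an edge of $\Theta$.

The group $W$ acts on $\Theta$ with finite quotient and without inversions. It acts freely on edges, because $W_z$ acts freely on its axis. Altogether the graphs $\Theta$ have $\Delta$ orbits of edges, and $k$ orbits of vertices with trivial stabilizer.

On a component of $\Theta$ the edge $e$ is constant. So the component embeds into $R$ and is a tree. Its stabilizer fixes $e$, and is therefore trivial or infinite cyclic. The quotient of the component is thus a finite graph of groups with trivial edge groups, whose fundamental group is trivial or $\Z$. Either all its vertex groups are trivial and the graph has at most one cycle, or exactly one is non-trivial and the graph is a tree. In both cases the number of edges is at most the number of trivial vertex groups.

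Summing over all components we get $\Delta\le k$, which contradicts (\ref{lower}). So $G$ is not virtually a limit group, and Proposition \ref{z3} completes the proof.
\end{proof}

\end{document}
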